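\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\WW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fw{\mathfrak{w}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\title[The tame kernel and the GRH]{Generators for the tame kernel and the\\ Generalized Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

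\begin{abstract}
Under the Generalized Riemann Hypothesis (GRH) for Hecke $L$-functions, we prove an analogue for $K_2$ of Bach's bound for generators of the class group. The tame kernel of a number field of discriminant $\pm\Delta$ lies in the group generated by symbols of $S$-units, where $S$ consists of the primes of norm at most
$$
C(\log 3\Delta)^A
$$
and $A$, $C$ are absolute constants. The previous general bound was $4\Delta^{3/2}$. Any fixed zero-free half-plane can replace the GRH. We also show, unconditionally, that the statement is false for $A<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $K$ be a number field of degree $n$, let $\OO$ be its ring of integers, and let $\Delta$ be the absolute value of its discriminant. The group $K_2(K)$ is generated by bimultiplicative symbols $\{a,b\}$, with $a,b\in K^\times$, subject to $\{a,1-a\}=1$. Each prime ideal $v$, with residue field $\F_v$, gives a tame symbol
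$$
\partial_v:K_2(K)\to\F_v^\times,\qquad
\{a,b\}\mapsto(-1)^{\ord_va\,\ord_vb}\,a^{\ord_vb}\,b^{-\ord_va}\bmod v\,.
$$
For a finite set $S$ of prime ideals, write $\OO_S$ for the ring of $S$-integers and $U_S$ for its unit group. Then $K_2(\OO_S)$ is the common kernel of the $\partial_v$ with $v\notin S$ (see~\cite{quillen}). The group $K_2(\OO)$, called the tame kernel, is finite (see~\cite{garland}) and is a higher analogue of the class group.

Let $K_2^S\subseteq K_2(\OO_S)$ be the subgroup generated by the symbols $\{a,b\}$ with $a,b\in U_S$, and let $S(B)$ be the set of primes of norm at most $B$. Bass and Tate (see~\cite{bass.tate}) showed that $K_2^{S(B)}$ contains the tame kernel once $B$ is large enough. The problem is to say how large. Our main result is the following, in which $\hgt$ is the logarithmic height relative to $K$.

\begin{theorem}\label{T:main}
There are absolute constants $A$ and $C$ with the following property. If $K$ satisfies the GRH, $B\geq C(\log3\Delta)^A$, and $S=S(B)$, then
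$$
K_2(\OO)\subseteq K_2(\OO_S)=K_2^S\,.
$$
Moreover, $K_2^S$ is generated by the symbols $\{a,b\}$ with $a,b\in U_S$ and $\hgt(a),\hgt(b)\leq B$.
\end{theorem}

For $0<\delta\leq1/2$, we say that $K$ satisfies $\mathrm H(\delta)$ if $L(s,\chi)\neq0$ for $\Re(s)>1-\delta$ and all unitary Hecke characters $\chi$ of $K$, of finite or infinite order. By the GRH we mean $\mathrm H(1/2)$.\footnote{For characters of finite order, a zero-free half-plane independent of $K$ is given in the recent preprints \cite{cureton.thorner,liu}. Our proof also uses characters of infinite order, so these results do not make it unconditional.}

Tate used the method of~\cite{bass.tate} to find the tame kernels of six imaginary quadratic fields. Browkin (see~\cite{browkin}) gave an explicit value of $B$ for every imaginary quadratic field. Groenewegen (see~\cite{groenewegen}) improved this and extended it to all number fields; in simplified form his bound is $B=4\Delta^{3/2}$. The algorithm of Belabas and Gangl (see~\cite{belabas.gangl}) starts from Groenewegen's bound and lowers it by testing the primes individually. For the class group, Bach (see~\cite{bach}) showed that the GRH allows one to replace Minkowski's bound by $12(\log\Delta)^2$. To our knowledge, no bound smaller than a fixed power of $\Delta$ has been published for $K_2$, even under the GRH and for quadratic fields.

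The bound in Theorem~\ref{T:main} has the correct shape, apart from the value of $A$.

\begin{theorem}\label{T:lower}
There is a constant $c>0$ such that $K_2(\OO)\not\subseteq K_2^{S(c\log\Delta)}$ for infinitely many imaginary quadratic fields.
\end{theorem}

We deduce Theorem~\ref{T:main} from a statement about the equation $t+\pi t'=1$ in $S$-units, where $\pi$ generates a prime of $\OO_S$.

\begin{theorem}\label{T:tate}
For $0<\delta\leq 1/2$ there is a constant $C_\delta$ with the following property. Suppose $K$ satisfies $\mathrm H(\delta)$, and let $v$ be a prime with
$$
Nv>C_\delta(\log3\Delta)^{3000/\delta}\,.
$$
Let $S\subseteq S(Nv)\setminus\{v\}$ contain every prime of norm less than $Nv$. Then $v\OO_S$ is principal, the reduction map $U_S\to\F_v^\times$ is onto, and its kernel is generated by the elements $t\in U_S$ with $(1-t)\OO_S=v\OO_S$.
\end{theorem}

It will follow that Theorem~\ref{T:main} holds under $\mathrm H(\delta)$ with $A=3000/\delta$ and $C=C_\delta$. We have not tried to make the exponent small, and it is too large for use in computations. We also do not address whether the Steinberg relations among $S$-units give a presentation of $K_2^S$.

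The earlier bounds obtain $S$-units from the geometry of numbers, as elements of small norm. This is not available when $Nv$ is a power of $\log\Delta$. We instead use very large elements whose prime factors are all small, and find the solutions $t$ by the circle method. Over $\Q$, smooth solutions of $a+b=c$ were counted in this way by Lagarias and Soundararajan under the GRH (see~\cite{lagarias.sound}) and by Harper unconditionally (see~\cite{harper}). Here the estimates must be uniform in the field, and the solutions must generate a prescribed group. Our smooth elements come from a random walk by small primes on the id\`ele class group, as in work of de Boer, Ducas, Pellet-Mary and Wesolowski on the Arakelov class group (see~\cite{bdpw}).

\section{Preliminaries}\label{S:prelim}

The following criterion is due to Bass and Tate (see~\cite{bass.tate}).

\begin{lemma}\label{L:basstate}
Let $S$ be a finite set of primes and $v\notin S$. Suppose that $v\OO_S=\pi\OO_S$, and that the kernel of $U_S\to\F_v^\times$ is generated by elements $t$ with $1-t\in\pi U_S$. Then every element of $K_2^{S\cup\{v\}}$ killed by $\partial_v$ lies in $K_2^S$.
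\end{lemma}

\begin{proof}
We have $U_{S\cup\{v\}}=U_S\times\pi^{\Z}$. Symbols are skew-symmetric and $\{\pi,\pi\}=\{-1,\pi\}$, so each element of $K_2^{S\cup\{v\}}$ is congruent modulo $K_2^S$ to some $\{u,\pi\}$ with $u\in U_S$. Its image under $\partial_v$ is $u\bmod v$. Finally, if $1-t=\pi t'$ with $t,t'\in U_S$, then $\{t,\pi\}=\{t,t'\}^{-1}\in K_2^S$.
\end{proof}

The letter $\sigma$ runs over the $n$ embeddings $K\to\C$, and $w$ over the infinite places. For $x\in K_\R=K\otimes\R$ put $Nx=\prod_\sigma|x_\sigma|$ and $e(x)=\exp(2\pi i\sum_\sigma x_\sigma)$. We give $K_\R$ the self-dual measure. A fractional ideal $\fl$ then has covolume $\sqrt\Delta\,N\fl$, and its dual lattice is $\fl^*=\fl^{-1}\fd^{-1}$, where $\fd$ is the different. Minkowski's theorem gives $n\ll\log3\Delta$. At most $n$ primes have a given norm, and $\zeta_K(2)\leq2^n$.

For $u\in K^\times$ we set
$$
\hgt(u)=\sum_\sigma\log\max(1,|u_\sigma|)+\sum_\fp\max(0,-\ord_\fp u)\log N\fp\,.
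$$
Recall that $\hgt(1/u)=\hgt(u)$, $\hgt(uu')\leq\hgt(u)+\hgt(u')$, and $\hgt(u-1)\leq\hgt(u)+n$.

\begin{lemma}\label{L:box}
A fractional ideal $\fc$ has at most $3^n\prod_\sigma E_\sigma/N\fc$ nonzero elements in the box $|x_\sigma|\leq E_\sigma$, where $E_\sigma=E_{\overline\sigma}>0$.
\end{lemma}

\begin{proof}
Put $\Lambda=\prod E_\sigma/N\fc$. If there is such an element, then $\Lambda\geq1$. The open boxes with radii $E_\sigma\Lambda^{-1/n}/2$ about the elements in question are disjoint, and they lie in the box with radii $3E_\sigma/2$. Now compare volumes.
\end{proof}

On the id\`ele group we use the product of $dx/Nx$ and the measure giving $\widehat\OO^\times$ volume one. The group of id\`ele classes of norm one then has volume $\varrho=\sqrt\Delta\,\operatorname{Res}_{s=1}\zeta_K(s)$. The bounds of Zimmert~\cite{zimmert} for the regulator and of Louboutin~\cite{louboutin} for the residue give $1\ll\varrho\leq\Delta$. We put $\kappa=1/(2\pi\varrho)$.

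For an integral ideal $\fm$, let $\mathcal U(\fm)$ be the group of $x\in\widehat\OO^\times$ with $x\equiv1\pmod\fm$. A \emph{character modulo $\fm$} is a unitary character $\chi$ of the id\`ele class group which is trivial on $\mathcal U(\fm)$. For $\fp\nmid\fm$ we write $\chi(\fp)$ for its value at a uniformizer of $\fp$. Thus $\chi=|\cdot|^{-it}$ has $\chi(\fp)=N\fp^{it}$. The component of $\chi$ at $w$ is $x\mapsto|x|^{it_w}(x/|x|)^{m_w}$, with $m_w\in\{0,1\}$ if $w$ is real, and we set
$$
\|\chi\|=\prod_w(3+|t_w|+|m_w|)\,.
$$
Note that $n\ll\log\|\chi\|$.

\section{GRH Estimates for Smooth Elements}\label{S:smooth}

Throughout this section $K$, $\delta$, $v$, $S$ are as in Theorem~\ref{T:tate}. We set
\begin{gather*}
\eps=\delta/250,\qquad Y=Nv,\qquad y=Y^{1/2},\qquad T=2\sqrt{\log y},\\
M=\lceil y^{\eps/6}\rceil,\qquad k=2M^6,\qquad X=y^k,\qquad R=X^{7\eps}.
\end{gather*}
Implied constants, and constants denoted $c$ or $C$, depend at most on $\delta$. The notation $o(1)$ refers to $Y\to\infty$ and is uniform in everything except $\delta$, in particular in $K$. By enlarging $C_\delta$ we may assume that $Y$ is as large as we like. The hypothesis on $Nv$ gives $\log3\Delta\leq M$. We will constantly use the facts
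$$
n\ll M,\qquad k\ll y^\eps,\qquad \exp(O(M^6))=X^{o(1)}\,.
$$
Let $\PP$ be the set of primes $\fp$ with $|\log(N\fp/y)|\leq T$. These have norm $y^{1+o(1)}$, so $\PP\subseteq S$.

We need two results. The first supplies $S$-units in prescribed positions, and the second supplies solutions of the unit equation.

\begin{theorem}\label{T:approx}
Let $\fa$ be a fractional ideal, let $z\in K_\R^\times$ satisfy $Nz=y^{M^2}N\fa$, and let $\rho\in K^\times$ satisfy $\ord_v\rho=\ord_v\fa$. Then there is $x\in K^\times$ such that $x\fa^{-1}$ is a product of $M^2$ primes of $\PP$, and
$$
\ord_v(x/\rho-1)\geq2,\qquad |x_\sigma/z_\sigma-1|\leq1/4\quad\text{for all }\sigma\,.
$$
\end{theorem}

\begin{theorem}\label{T:equation}
Let $u\in U_S$ satisfy $\ord_v(u-1)=1$ and $\hgt(u)\leq M^3$. Let $\psi$ be a unitary character of $U_S$ such that $\psi(t)=1$ whenever $(1-t)\OO_S=v\OO_S$. Then $\Re\,\psi(u)>0$.
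\end{theorem}

Only these two statements are used in \S\ref{S:tame}. In \S\ref{S:explicit} we estimate character sums over $\PP$, which is the one place where $\mathrm H(\delta)$ enters. Theorem~\ref{T:approx} is proved in \S\ref{S:characters}. The exponential sum estimates of \S\ref{S:major} and \S\ref{S:minor} then lead to Theorem~\ref{T:equation} in \S\ref{S:equation}.

\subsection{Sums over primes}\label{S:explicit}

Let $\phi(s)=(2\pi)^{-1/2}e^{-s^2/2}$. For $\fp\in\PP$ define
$$
p(\fp)=\frac{\log N\fp}{N\fp}\,\phi\left(\log\frac{N\fp}{y}\right)\ll\frac{\log y}{y}\,.
$$
For a fractional ideal $\fb$, let $p_j(\fb)$ be the sum of $p(\fp_1)\cdots p(\fp_j)$ over the $j$-tuples in $\PP$ with product $\fb$. There are at most $j!$ such tuples, so
\begin{equation}\label{E:sup}
p_j(\fb)\leq y^{(-1+\eps+o(1))j}\qquad(j\leq k)\,.
\end{equation}

\begin{lemma}\label{L:primes}
Let $\chi$ be a character modulo $\fm$, where $N\fm\leq X^2$, and put
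$$
F(\chi)=\sum_{\fp\in\PP,\ \fp\nmid\fm}p(\fp)\chi(\fp)\,.
$$
Then $F(\chi)=F_0(\chi)+O(y^{-123\eps}\log\|\chi\|)$, where $F_0(\chi)=y^{it}e^{-t^2/2}$ if $\chi=|\cdot|^{-it}$, and $F_0(\chi)=0$ if $\chi$ is not of this form.
\end{lemma}

\begin{proof}
On the line $\Re(s)=1-\delta/2$ we have the standard estimate
$$
\frac{L'}{L}(s,\chi)\ll\log(\Delta\,N\fm\,\|\chi\|)+n\log(2+|\Im(s)|)\,.
$$
Indeed, $\mathrm H(\delta)$ allows one to apply the Borel--Carath\'eodory theorem to $\log L(s,\chi)$ in discs of radius $1+3\delta/4$ centered on $\Re(s)=2$, using the convexity bound (see~\cite{rademacher}). If $\chi=|\cdot|^{-it}$, one first multiplies $L(s,\chi)$ by $(s-1-it)/(s+1-it)$.

By Mellin inversion,
$$
\sum_{\fb}\frac{\Lambda(\fb)\chi(\fb)}{N\fb}\,\phi\left(\log\frac{N\fb}y\right)
=-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{L'}{L}(1+s,\chi)\,y^se^{s^2/2}\,ds\,.
$$
Move the contour to $\Re(s)=-\delta/2=-125\eps$. The residue is $F_0(\chi)$. The new integral is within the stated error, since $\log(\Delta N\fm)\ll k\log y\ll y^{2\eps}$.

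It remains to compare the left side with $F(\chi)$. As $\phi(s)\ll e^{s/4}$, proper prime powers contribute $O(ny^{-1/4})$. As $\phi(s)\leq y^{-1}e^{-s^2/4}$ for $|s|>T$, primes outside $\PP$ contribute $O(ny^{-1}\log y)$. The $O(k)$ primes of $\PP$ dividing $\fm$ contribute $O(ky^{-1}\log y)$.
\end{proof}

We write $F(t)$ for $F(|\cdot|^{-it})$. For $1\leq j\leq k$ and $|t|\leq T$ the lemma gives
\begin{equation}\label{E:power}
F(t)^j=y^{ijt}e^{-jt^2/2}+O(y^{-120\eps})\,.
\end{equation}
Hence, for real $s$,
\begin{equation}\label{E:gauss}
\int_{-T}^TF(t)^je^{-its}\,dt=\sqrt{\frac{2\pi}j}\,\exp\left(-\frac{(s-j\log y)^2}{2j}\right)+O(y^{-119\eps})\,,
\end{equation}
and the left side is real. For every $\chi$ other than $|\cdot|^{-it}$ with $|t|\leq T$, the lemma and the inequality $(\log\|\chi\|)^j\leq j!\,\|\chi\|$ give
\begin{equation}\label{E:small}
|F(\chi)|^j\leq y^{-121\eps j}\,\|\chi\|\,.
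\end{equation}

\subsection{Sums over characters}\label{S:characters}

Fix a smooth radial function $g:\C\to[0,1]$ which is supported in the unit disc and equals $1$ on the disc of radius $1/2$. Given $z\in K_\R^\times$ and $0<r\leq1/4$, define
$$
V(x)=\prod_wg\left(\frac{x_w/z_w-1}r\right),\qquad
\langle\beta\rangle=\prod_\sigma(1+|z_\sigma\beta_\sigma|)\qquad(x,\beta\in K_\R)\,.
$$

\begin{proposition}\label{P:equi}
Let $N\fm\leq X^2$, $1\leq j\leq k$, and $\beta\in K_\R$. Let $h$ be a $\mathcal U(\fm)$-invariant function, with $|h|\leq1$, on the set of finite id\`eles having a given ideal $\fa$. Let $[h]$ be its mean value. Then
\begin{align*}
&\sum_{(\fb,\fm)=1}p_j(\fb)\sum_{x\OO=\fa\fb}h(x)V(x)e(\beta x)\\
&\qquad=\kappa\,[h]\int_{-T}^TF(t)^j\int_{K_\R}V(x)e(\beta x)\left(\frac{Nx}{N\fa}\right)^{-it}\frac{dx}{Nx}\,dt\\
&\qquad\qquad+O\left((Cn/r^4)^n\,N\fm\,\langle\beta\rangle^4\,y^{-121\eps j}\right).
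\end{align*}
Here $h(x)$ makes sense because $h$ depends only on the components at primes dividing~$\fm$.
\end{proposition}

\begin{proof}
Extend $h$ by zero, and let $\Phi$ be the function on the id\`eles which is the product of $h$ and $V(x)e(\beta x)$. Its transform $\widehat\Phi(\chi)=\int\Phi\chi$ vanishes unless $\chi$ is a character modulo $\fm$. Integrating by parts four times at each infinite place, in the variables $\log|x_w|$ and $\arg x_w$, gives
\begin{equation}\label{E:mellin}
|\widehat\Phi(\chi)|\leq(C/r^4)^n\langle\beta\rangle^4\|\chi\|^{-4}\,.
\end{equation}

Let $d\chi$ be the Plancherel measure on the dual of the id\`ele class group. We claim that
\begin{equation}\label{E:count}
\int_{\chi\bmod\fm}\|\chi\|^{-3}\,d\chi\leq(Cn)^nN\fm\,.
\end{equation}
Let $W$ be the product of $\mathcal U(\fm)$ and $\{x\in K_\R:|x_w-1|\leq1/(100n)\text{ for all }w\}$. It injects into the id\`ele class group, because an algebraic integer $u$ with $|u_\sigma-1|<1$ for all $\sigma$ equals $1$. Fix a character $\omega$ of $K_\R^\times$. Consider the $\chi$ modulo $\fm$ which have the same $m_w$ as $\omega$ and whose $t_w$ are within $1$ of those of $\omega$. At each such $\chi$ the transform of $\omega^{-1}\mathbf 1_W$ has modulus at least $\operatorname{vol}(W)/2$. By Plancherel's theorem these $\chi$ have measure at most $4/\operatorname{vol}(W)\leq(Cn)^nN\fm$. Summing over the $\omega$ with integral $t_w$ proves \eqref{E:count}.

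The function $\Theta(\alpha)=\sum_{x\in K^\times}\Phi(x\alpha)$ on the id\`ele class group is continuous and compactly supported, and has the integrable transform $\widehat\Phi$. Let $b$ be the product of uniformizers corresponding to $\fb$. The inner sum in the proposition is $\Theta(b^{-1})=\int\widehat\Phi(\chi)\chi(\fb)\,d\chi$. The whole sum is therefore
$$
\int\widehat\Phi(\chi)F(\chi)^j\,d\chi\,.
$$
The characters $|\cdot|^{-it}$ form an open subgroup on which $d\chi=\kappa\,dt$, and those with $|t|\leq T$ give the main term. For the rest use \eqref{E:small}, \eqref{E:mellin} and \eqref{E:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:approx}]
Apply Proposition~\ref{P:equi} with $\fm=v^2$, $j=M^2$, $r=1/4$, $\beta=0$. Take for $h$ the indicator function of the condition at $v$, so that $[h]\geq Y^{-2}$. On the support of $V$ we have $|\log(Nx/N\fa)-j\log y|\leq n\ll\sqrt j$. By \eqref{E:gauss}, the main term is at least $Y^{-2}\exp(-O(M))$. The error is at most $Y^2\exp(O(M\log M))\,y^{-121\eps M^2}$, which is smaller. Hence the sum has a nonzero term.
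\end{proof}

\subsection{The major arcs}\label{S:major}

We remove the influence of the smallest primes by working in a residue class, as in the $W$-trick of~\cite{green}. Call $(\WW,x_0,\fl,z,r)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item $\WW$ is a finite set of primes containing all primes of norm at most $M^3$, and $\fl$ is a fractional ideal supported on $\WW$.
\item $x_0\in K^\times$ is integral outside $\WW$, and $\ord_\fp x_0<\ord_\fp\fl$ for all $\fp\in\WW$.
\item With $\fa=\prod_{\fp\in\WW}\fp^{\ord_\fp x_0}$, we have
$$
|\log N\fa|,\ |\log N\fl|\leq M^5,\qquad
\left|\log\frac{Nz}{X\,N\fa}\right|\leq4M^3,\qquad
e^{-M^4}\leq r\leq\frac14\,.
$$
\end{enumerate}
In this subsection and the next we fix admissible data. Note that $x_0\in\fa$, $\fl\subseteq\fa$, and $Nz=X^{1+o(1)}$. For $x\in x_0+\fl$ the ideal $x\fa^{-1}$ is integral and prime to $\WW$, and we give $x$ the weight
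$$
\lambda(x)=V(x)\,p_k(x\fa^{-1})\,.
$$
For a finitely supported function $f$ on $x_0+\fl$ we write
$$
\widehat f(\xi)=\sum_xf(x)\,e(\xi(x-x_0))\qquad(\xi\in K_\R/\fl^*)\,.
$$
The denominator of $\gamma\in K/\fl^*$ is the ideal $\fq(\gamma)=\{q\in\OO:q\gamma=0\}$. Put $a(\gamma)=N\fq(\gamma)^{-7/8}$ if $\fq(\gamma)$ is prime to $\WW$, and $a(\gamma)=0$ otherwise. Let $\Gamma$ be the set of $\gamma$ with $N\fq(\gamma)\leq R$. At most $N\fq$ classes have denominator $\fq$, so $\#\Gamma\leq\zeta_K(2)R^3\leq2^nR^3$. Finally, set
$$
\kappa'=\frac{\kappa}{\#(\OO/\fl\fa^{-1})^\times}=X^{o(1)},\qquad b(t)=e^{-kt^2/4}+y^{-120\eps}\,,
$$
and note that $\int_{-T}^Tb(t)\,dt\ll k^{-1/2}$.

\begin{proposition}\label{P:major}
Let $\gamma\in K/\fl^*$ have denominator $\fq$ with $N\fq\leq X$. There is a continuous function $c_\gamma(t)\ll a(\gamma)b(t)$ on $[-T,T]$ such that, for all $\beta\in K_\R$,
$$
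\widehat\lambda(\gamma+\beta)=\kappa'\int_{K_\R}G_\gamma(x)\,e(\beta(x-x_0))\,dx+O\left(X^{-60\eps}N\fq\,\langle\beta\rangle^4\right),
$$
where
$$
G_\gamma(x)=V(x)\int_{-T}^Tc_\gamma(t)\,(Nx)^{-1-it}\,dt\,.
$$
On the support of $V$, the integral $\int_{-T}^Tc_0(t)(Nx)^{-it}\,dt$ is positive and $\asymp k^{-1/2}$.
\end{proposition}

\begin{proof}
Put $\fm=\fq\fl\fa^{-1}$. Factor $x\fa^{-1}=\fe\fb$, where $\fb$ is prime to $\fm$ and $\fe$ is composed of primes of $\PP\setminus\WW$ dividing $\fq$. If $\fe$ has $\ell$ prime factors, counted with multiplicity, then $p_k(\fe\fb)=P_\fe\,p_{k-\ell}(\fb)$, where
$$
P_\fe=\binom k\ell p_\ell(\fe)\leq\prod_{\fp^s\|\fe}\frac{(k\,p(\fp))^s}{s!}\,.
$$
At most $2k$ primes of $\PP$ divide $\fq$, so the sum of $k\,p(\fp)$ over them is at most $y^{-1/2}$. Hence $\sum_\fe P_\fe\leq2$, and the part of this sum with $\ell>k/2$ is $O(X^{-1/4})$. An ideal has at most one generator in the support of $V$, since the ratio of two would be a unit $u$ with $|u_\sigma-1|\leq2/3$ for all $\sigma$. Also $\sum_\fb p_j(\fb)\ll1$ for $j\leq k$, by \eqref{E:power}. Thus the terms with $\ell>k/2$ contribute $O(X^{-1/4})$ to $\widehat\lambda(\gamma+\beta)$, which is acceptable.

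For each remaining $\fe$, apply Proposition~\ref{P:equi} to the ideal $\fa\fe$ with $j=k-\ell$. For $h=h_\fe$ take the function which is $e(\gamma(x-x_0))$ on $x_0+\fl$ and zero elsewhere, extended by continuity to finite id\`eles. It depends only on $x$ modulo $\fq\fl$, so it is $\mathcal U(\fm)$-invariant. The errors add up to $X^{-121\eps/2+o(1)}N\fq\,\langle\beta\rangle^4$ at most, and we obtain the stated formula with
$$
c_\gamma(t)=\frac\kappa{\kappa'}\sum_{\fe:\ \ell\leq k/2}P_\fe\,[h_\fe]\,F(t)^{k-\ell}\,N(\fa\fe)^{it}\,.
$$

The mean $[h_\fe]$ is a product of local means. If $\fp\in\WW$ divides $\fq$, the local mean vanishes, because a nontrivial additive character is integrated over a full coset of $\fl\OO_\fp$. In that case $c_\gamma=0$. Otherwise the primes of $\WW$ together contribute $\kappa'/\kappa$. Suppose $\fp\notin\WW$, $\fp^d\|\fq$ and $\fp^s\|\fe$. The local mean is then a normalized Ramanujan sum, of modulus $1$, $1/(N\fp-1)$ or $0$ according as $s\geq d$, $s=d-1$ or $s<d-1$. In each case this is at most $N\fp^{-15(d-s)/16}$. We also have $k\,p(\fp)\leq N\fp^{-15/16}$, and $F(t)^{k-\ell}\ll b(t)$ by \eqref{E:power}. Since $N\fp>M^3$ is large, it follows that
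$$
c_\gamma(t)\ll b(t)\prod_{\fp^d\|\fq}\Bigl(N\fp^{-15d/16}\sum_{s\geq0}\frac1{s!}\Bigr)\leq b(t)\,N\fq^{-7/8}\,.
$$
Lastly, $c_0(t)=F(t)^kN\fa^{it}$, and $\log(Nx/N\fa)-k\log y\ll M^3\ll\sqrt k$ on the support of $V$. So the final assertion follows from \eqref{E:gauss}.
\end{proof}

Taking $\gamma=\beta=0$ gives
$$
\widehat\lambda(0)\asymp\kappa'k^{-1/2}\int V(x)\,\frac{dx}{Nx}=X^{o(1)}\,.
$$
Let $\mu=\lambda/\widehat\lambda(0)$, a probability measure. From \eqref{E:sup} and Proposition~\ref{P:major} we obtain
\begin{equation}\label{E:mu}
\mu(x)\leq X^{-1+\eps+o(1)},\qquad
\widehat\mu(\gamma)\ll a(\gamma)+X^{-59\eps}N\fq(\gamma)\,.
\end{equation}
The second bound leads to an inequality of large sieve type.

\begin{lemma}\label{L:sieve}
Uniformly for functions $f$ with $|f|\leq1$, we have
$$
\sum_{\gamma\in\Gamma,\ \gamma\neq0}a(\gamma)\,|\widehat{f\mu}(\gamma)|^2=o(1)\,.
$$
\end{lemma}

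\begin{proof}
Only $\gamma$ with denominator prime to $\WW$ matter. The sum is at most the operator norm of the Gram matrix of the functions $a(\gamma)^{1/2}e(\gamma(x-x_0))$ in $L^2(\mu)$. This matrix has entries $(a(\gamma)a(\gamma'))^{1/2}\,\widehat\mu(\gamma-\gamma')$. In the bound \eqref{E:mu} for $\widehat\mu$, the second term contributes $O(\#\Gamma\cdot R^2X^{-59\eps})=o(1)$ to the norm.

For the first term we use Schur's test with the vector $a(\gamma)^{1/2}\theta(\gamma)$, where $\theta(\gamma)=N\fq(\gamma)^{-3/4}$. It suffices to show that
\begin{equation}\label{E:schur}
\sum_{\gamma'}a(\gamma')\,\theta(\gamma')\,a(\gamma-\gamma')=o(\theta(\gamma))\qquad(\gamma\neq0)\,,
\end{equation}
where $\gamma'$ runs over the whole prime-to-$\WW$ part of $K/\fl^*$. This group is isomorphic to $\bigoplus_{\fp\notin\WW}K_\fp/\OO_\fp$, and the sum is a product of local sums.

Write $q=N\fp$, and let $\fp^d$ and $\fp^s$ be the local denominators of $\gamma$ and $\gamma'$. If $d=0$, the local sum is at most $\sum_{s\geq0}q^{s-5s/2}=1+O(q^{-3/2})$. The product of these factors is $\exp(O(nM^{-3/2}))\ll1$. If $d\geq1$, the terms with $s\neq d$ contribute at most $q^{-7d/8}\sum_{s\geq0}q^{s-13s/8}$. Those with $s=d$ contribute at most $q^{-13d/8}\sum_{i\leq d}q^{i/8}$. So the local sum is at most $Cq^{-7d/8}\leq CM^{-3/8}q^{-3d/4}$. As $d\geq1$ for at least one prime, \eqref{E:schur} follows.
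\end{proof}

\subsection{The minor arcs}\label{S:minor}

Here we use Vinogradov's bilinear method. We measure $\beta$ by the product $\langle\beta\rangle$, rather than by its largest coordinate, so that the saving does not deteriorate with the degree.

\begin{proposition}\label{P:minor}
If $|\widehat\lambda(\xi)|>X^{-2\eps}$, then $\xi=\gamma+\beta$ in $K_\R/\fl^*$ for some $\gamma\in\Gamma$ and some $\beta\in K_\R$ with $\langle\beta\rangle\leq R$.
\end{proposition}

\begin{proof}
Detect the condition $x\in x_0+\fl$ by averaging over the characters of $\fa/\fl$. For a suitable lift of $\xi$ to $K_\R$, we get
$$
\Bigl|\sum_{\fb_1,\fb_2}p_{k/2}(\fb_1)\,p_{k/2}(\fb_2)\sum_{x\OO=\fa\fb_1\fb_2}V(x)e(\xi x)\Bigr|>X^{-2\eps}\,.
$$
Every $\fb_i$ occurring here has norm $X^{1/2+o(1)}$. By Minkowski's theorem we may choose for each $\fb_1$ a nonzero $d\in\fb_1$ with $|d_\sigma|\leq(\sqrt\Delta\,N\fb_1)^{1/n}$ for all $\sigma$. Then $d\OO=\fb_1\fr$ with $N\fr\leq\sqrt\Delta$, and $|d_\sigma|\geq N\fb_1^{1/n}/\sqrt\Delta$. There are at most $2^n\Delta$ possible ideals $\fr$, and we fix the one making the largest contribution. Now $d$ determines $\fb_1$.

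Write $x=dd'$ and $\fc=\fa\fr^{-1}$, so that $d'\OO=\fc\fb_2$. Since $\Delta^n=X^{o(1)}$, the variables lie in boxes
$$
d\in\OO,\quad|d_\sigma|\leq D,\qquad\qquad d'\in\fc,\quad|d'_\sigma|\leq E|z_\sigma|\,,
$$
with $D^n=X^{1/2+o(1)}$ and $E^nNz=X^{1/2+o(1)}$. Enlarging $D^n$ by a factor $X^{o(1)}$, we may assume
\begin{equation}\label{E:D}
DE\geq1,\qquad D^n>\Delta\max\left(1,\ (4E)^nNz/N\fc\right).
\end{equation}
By Mellin inversion on $K_\R^\times$, the function $V$ is a superposition of unitary characters. As in \eqref{E:mellin}, the total mass is at most $(C/r^4)^n=X^{o(1)}$. This separates the variables in $V(dd')$. By \eqref{E:sup}, there are coefficients $\alpha_d$, $\alpha'_{d'}$ of size at most $X^{-1/2+\eps/2+o(1)}$ on the two boxes such that
$$
\Bigl|\sum_{d,d'}\alpha_d\,\alpha'_{d'}\,e(\xi dd')\Bigr|>X^{-2\eps-o(1)}\,.
$$
Lemma~\ref{L:box} gives $\|\alpha\|_2^2\,\|\alpha'\|_2^2\leq X^{-1+2\eps+o(1)}$.

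Apply the Cauchy--Schwarz inequality in $d$. Majorize the box for $d$ by a nonnegative Schwartz function whose Fourier transform is bounded by $(CD)^n$ and supported where all coordinates are at most $1/D$ in modulus. Poisson summation bounds the square of the last sum by $\|\alpha\|_2^2\|\alpha'\|_2^2(CD)^n\mathcal N$, where $\mathcal N$ counts the pairs
$$
(s,\eta)\in\fc\times\fd^{-1},\qquad|s_\sigma|\leq2E|z_\sigma|,\qquad|(\xi s-\eta)_\sigma|\leq1/D\,.
$$
Thus $\mathcal N\geq X^{1/2-6\eps-o(1)}$.

By \eqref{E:D}, the only pair with $s=0$ is $(0,0)$. For any two pairs, the element $s\eta'-s'\eta$ of $\fc\fd^{-1}$ has norm at most $(4E/D)^nNz<N\fc/\Delta$, so it is zero. Hence all nonzero pairs have the same ratio $\gamma=\eta/s$. Put $\beta=\xi-\gamma$. Each $s$ lies in the ideal $\fh=\{s\in\fc:s\gamma\in\fd^{-1}\}$ and satisfies
$$
|s_\sigma|\leq\min\left(2E|z_\sigma|,\ \frac1{D|\beta_\sigma|}\right)\leq\frac{4E|z_\sigma|}{1+|z_\sigma\beta_\sigma|}\,.
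$$
Since $\fl\subseteq\fc$, we have $\fh\fc^{-1}\subseteq\fq(\gamma)$. Lemma~\ref{L:box} now gives
$$
\mathcal N-1\leq\frac{X^{1/2+o(1)}}{N\fq(\gamma)\,\langle\beta\rangle}\,.
$$
Therefore $N\fq(\gamma)\,\langle\beta\rangle\leq X^{6\eps+o(1)}\leq R$.
\end{proof}

\subsection{The unit equation}\label{S:equation}

Let $u$ be as in Theorem~\ref{T:equation}, so that $\hgt(u-1)\leq2M^3$. Let $\WW$ consist of $v$, the primes of norm at most $M^3$, and the primes at which $u$ is not a unit. Then $\WW\subseteq S\cup\{v\}$. Put
$$
\fw=\prod_{\fp\in\WW}\fp^{1+|\ord_\fp u|+|\ord_\fp(u-1)|},\qquad
\fl=\fw+u\fw,\qquad H=X^{1/n},\qquad z=(u-1)H\,.
$$
We have $\log N\fw\ll nM^3+\log Y\ll M^4$. It follows from the height bounds that both
$$
(\WW,\ 1,\ \fw,\ H,\ e^{-M^4})\qquad\text{and}\qquad(\WW,\ u-1,\ \fl,\ z,\ 1/4)
$$
are admissible. Let $\mu$ be the probability measure on $1+\fw$ attached to the first of these. The symbols $\lambda$, $\fa$, $V$, $\langle\beta\rangle$, $\Gamma$, $\kappa'$, $c_\gamma$, $G_\gamma$ will refer to the second. If $m,m'\in1+\fw$, then $um-m'\in(u-1)+\fl$, so we may define
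$$
J(f,f')=\sum_{m,m'}f(m)\mu(m)\,f'(m')\mu(m')\,\lambda(um-m')\,.
$$

\begin{proposition}\label{P:mixing}
There is a number $J_0>0$ such that, uniformly for $|f|,|f'|\leq1$,
$$
J(f,f')=J_0\left(\widehat{f\mu}(0)\,\widehat{f'\mu}(0)+o(1)\right).
$$
\end{proposition}

\begin{proof}
Put $\Pi(\xi)=\widehat{f\mu}(-u\xi)\,\widehat{f'\mu}(\xi)$. With respect to the Haar probability measure on $K_\R/\fl^*$, we have
$$
J(f,f')=\int\widehat\lambda(\xi)\,\Pi(\xi)\,d\xi,\qquad
\int|\Pi(\xi)|\,d\xi\leq X^{-1+\eps+o(1)}\,.
$$
The second bound follows from Parseval's identity and \eqref{E:mu}.

The points $\gamma+\beta$ with $\gamma\in\Gamma$ and $\langle\beta\rangle\leq R$ are distinct in $K_\R/\fl^*$. Indeed, if $\gamma+\beta=\gamma'+\beta'$, then $\beta-\beta'$ lies in the ideal $\fq(\gamma)^{-1}\fq(\gamma')^{-1}\fl^*$, which has norm at least $R^{-2}X^{-o(1)}$. But $N(\beta-\beta')\leq R^2/Nz$, so $\beta=\beta'$.

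At these points we use Proposition~\ref{P:major}, whose error is $O(X^{-25\eps})$. Elsewhere $|\widehat\lambda|\leq X^{-2\eps}$ by Proposition~\ref{P:minor}. Thus, with $\kappa''=\kappa'\sqrt\Delta\,N\fl=X^{o(1)}$,
\begin{align*}
J(f,f')={}&\kappa''\sum_{\gamma\in\Gamma}\int_{\langle\beta\rangle\leq R}\Pi(\gamma+\beta)\int_{K_\R}G_\gamma(x)\,e(\beta(x-u+1))\,dx\,d\beta\\
&+O(X^{-1-\eps+o(1)})\,.
\end{align*}
Integration by parts at each place bounds the inner integral by $(CT^{20})^n\langle\beta\rangle^{-10}$. Also $|\Pi|\leq1$ and $\int\langle\beta\rangle^{-2}d\beta\leq C^n/Nz$. Extending the integration to all $\beta\in K_\R$ therefore costs at most $\#\Gamma\cdot R^{-8}X^{-1+o(1)}$, which is acceptable. By Fourier inversion, $J(f,f')$ equals
\begin{equation}\label{E:model}
\kappa''\sum_{\gamma\in\Gamma}\sum_{m,m'}f(m)\mu(m)f'(m')\mu(m')\,G_\gamma(um-m')\,e\bigl(\gamma(m'-1)-u\gamma(m-1)\bigr)
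\end{equation}
up to an error $O(X^{-1-\eps+o(1)})$.

Next we separate the variables in $G_\gamma$. Write $um-m'=z(1+\rho-\rho')$, where
$$
\rho=\frac{u(m/H-1)}{u-1},\qquad\rho'=\frac{m'/H-1}{u-1}\,.
$$
On the support of $\mu$ we have $|\rho_\sigma|,|\rho'_\sigma|\leq\exp(3M^3-M^4)\leq1/y$. Hence $V(um-m')=1$. Expanding $\prod_\sigma(1+\rho_\sigma-\rho'_\sigma)^{-1-it}$ by the binomial series gives, for $|t|\leq T$,
$$
N(um-m')^{-1-it}=(Nz)^{-1-it}\Bigl(1+\sum_j\tau_j(t)f_j(m)f'_j(m')\Bigr)\,,
$$
where $|f_j|,|f'_j|\leq1$ and $\sum_j|\tau_j(t)|\leq(1-2/y)^{-n(1+T)}-1=o(1)$.

It follows that the term $\gamma=0$ in \eqref{E:model} is $J_0\bigl(\widehat{f\mu}(0)\widehat{f'\mu}(0)+o(1)\bigr)$, where
$$
J_0=\frac{\kappa''}{Nz}\int_{-T}^Tc_0(t)(Nz)^{-it}\,dt\asymp\frac{\kappa''}{Nz\,\sqrt k}=X^{-1+o(1)}\,.
$$
Since $c_\gamma(t)\ll a(\gamma)b(t)$, the other terms contribute
$$
\ll J_0\sup_{|f_*|,|f'_*|\leq1}\ \sum_{\gamma\in\Gamma,\ \gamma\neq0}a(\gamma)\,|\widehat{f_*\mu}(-u\gamma)|\,|\widehat{f'_*\mu}(\gamma)|\,.
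$$
The maps $\gamma\mapsto\gamma$ and $\gamma\mapsto-u\gamma$ from $K/\fl^*$ to $K/\fw^*$ are well defined. They are isomorphisms of $\OO$-modules on the prime-to-$\WW$ parts, because $u\OO$, $\fl$ and $\fw$ are supported on $\WW$. In particular they preserve denominators there. By the Cauchy--Schwarz inequality and Lemma~\ref{L:sieve}, the supremum is $o(1)$. The error $X^{-1-\eps+o(1)}$ is $o(J_0)$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equation}]
The support of $\mu$ lies in $U_S$, so $\psi$ is defined on it. Suppose that $\mu(m)\mu(m')\lambda(um-m')\neq0$. Then $um-m'$ generates $\fa$ times a product of primes of $\PP$. Since $\ord_v\fa=1$ and $\WW\subseteq S\cup\{v\}$, it generates $v\OO_S$ over $\OO_S$. Hence $t=um/m'$ satisfies $(1-t)\OO_S=v\OO_S$, and so $\psi(u)\psi(m)\overline\psi(m')=1$. Summing over $m$ and $m'$ gives
$$
\psi(u)\,J(\psi,\overline\psi)=J(1,1)\,.
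$$
By Proposition~\ref{P:mixing}, $\psi(u)\,|\widehat{\psi\mu}(0)|^2=1+o(1)$. For large $Y$ this forces $\Re\,\psi(u)>0$.
\end{proof}

\section{GRH Bounds for the Tame Kernel}\label{S:tame}

We keep the notation of \S\ref{S:smooth}, and write $U^1$ for the kernel of $U_S\to\F_v^\times$. Theorem~\ref{T:equation} applies only to elements of small height, while the fundamental units of $K$ may be very large. We first show that small elements suffice.

\begin{lemma}\label{L:generators}
The group $U^1$ is generated by its elements $u$ with $\ord_v(u-1)=1$ and $\hgt(u)\leq M^3$.
\end{lemma}

\begin{proof}
Let $u\in U^1$. We join $(\OO,1)$ to $(u\OO,u)$ by a chain of pairs $(\fa_i,z_i)$, $0\leq i\leq s$, in which $\fa_i$ is a fractional ideal supported on $S$ and $z_i\in K_\R^\times$ has $Nz_i=N\fa_i$. First multiply by pairs $(\fp,N\fp^{1/n})^{\pm1}$ with $\fp\in S$ until the ideal is $u\OO$. What remains is an element of $K_\R^\times$ of norm one. It is a product of elements of norm one whose coordinates have modulus at most $2$, and we multiply by these in turn. At every step $|(z_i/z_{i-1})_\sigma|\leq Y$.

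Put $H_0=y^{M^2/n}$. Theorem~\ref{T:approx}, applied to $\fa_i$, $H_0z_i$ and $\rho=1$, gives elements $x_i\in U^1$. In the factorization
$$
u=x_0\cdot\frac{x_1}{x_0}\cdots\frac{x_s}{x_{s-1}}\cdot\frac u{x_s}\,,
$$
each factor $u'$ has denominator of norm at most $Y^{M^2+1}$ and satisfies $|u'_\sigma|\leq2YH_0$. Hence $\hgt(u')\ll M^2\log Y$.

Theorem~\ref{T:approx} with $\fa=\OO$ and $z=H_0$ also gives $u_0\in U_S$ with $\ord_v(u_0-1)=1$ and $\hgt(u_0)\ll M^2\log Y$. If a factor $u'$ has $\ord_v(u'-1)\geq2$, write it as $(u'u_0)/u_0$. As $M^2\log Y=o(M^3)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tate}]
Theorem~\ref{T:approx} with $\fa=v$ shows that $v\OO_S$ is principal. With $\fa=\OO$ and $z=y^{M^2/n}$, it shows that every class in $\F_v^\times$ contains an $S$-unit of height at most $M^3$.

Let $U_1\subseteq U^1$ be generated by the $t\in U_S$ with $(1-t)\OO_S=v\OO_S$. Let $u$ be one of the generators in Lemma~\ref{L:generators}, and suppose $u\notin U_1$. Then some unitary character $\psi$ of $U_S/U_1$ has $\psi(u)\neq1$. Replacing $\psi$ by a power, we may assume $\Re\,\psi(u)\leq0$. This contradicts Theorem~\ref{T:equation}. Therefore $U_1=U^1$.
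\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We assume only $\mathrm H(\delta)$, and take $A=3000/\delta$ and $C=C_\delta$. List the primes as $v_1,v_2,\dots$ in order of nondecreasing norm, and put $S_i=\{v_1,\dots,v_i\}$. Then $S=S_{i_0}$ for some $i_0$. A given element of $K_2(\OO_S)$ is a finite product of symbols, so it lies in $K_2^{S_i}$ for some $i\geq i_0$. If $i>i_0$, it is killed by $\partial_{v_i}$, and $Nv_i>B$. Theorem~\ref{T:tate} and Lemma~\ref{L:basstate} then place it in $K_2^{S_{i-1}}$. By descent it lies in $K_2^S$.

For the last assertion, take $v=v_{i_0+1}$. By Lemma~\ref{L:generators} and the first paragraph of the preceding proof, $U_S$ is generated by elements of height at most $M^3$. The set $\PP\subseteq S$ is nonempty by \eqref{E:power}, so $M^3\leq ye^{-T}\leq B$.
\end{proof}

\section{Imaginary Quadratic Fields}\label{S:quadratic}

It remains to prove Theorem~\ref{T:lower}. Let $B$ be large, and choose primes $q_1<q_2$ in $(B,4B]$. By Linnik's theorem there is a prime $q\leq\exp(O(B))$ such that $q\equiv1\pmod{q_1q_2}$ and such that $d=q_1q_2q$ satisfies
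$$
d\equiv3\pmod8,\qquad\left(\frac{-d}p\right)=-1\quad\text{for all odd primes }p\leq B\,.
$$
Let $K=\Q(\sqrt{-d})$ and $S=S(B)$. Then $\Delta=d>B^2$ and $\log\Delta\ll B$. It therefore suffices to show that $K_2(\OO)\not\subseteq K_2^S$.

Every rational prime $p\leq B$ is inert in $K$, and $\OO^\times=\{\pm1\}$. Hence $U_S$ is generated by $-1$ and rational primes at most $B$. Any element of $K_2^S$ is thus the image of some $x\in K_2(\Q)$ whose tame symbols at the primes $p>B$ are trivial. If the image lies in $K_2(\OO)$, then the tame symbols of $x$ at the primes $p\leq B$ are trivial too, since these primes are unramified. In that case $x$ lies in $K_2(\Z)$, which has order $2$. So
$$
\#\bigl(K_2^S\cap K_2(\OO)\bigr)\leq2\,.
$$

On the other hand, a theorem of Tate (see Theorem~6.2 of~\cite{tate}) gives an injection
$$
\operatorname{Pic}(\OO[1/2])\otimes\Z/2\Z\hookrightarrow K_2(\OO[1/2])\otimes\Z/2\Z\,.
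$$
As $2$ is inert, $\operatorname{Pic}(\OO[1/2])$ is the class group of $K$, which has $2$-rank $2$ by genus theory. The index of $K_2(\OO)$ in $K_2(\OO[1/2])$ divides $\#\F_4^\times=3$. Hence $4$ divides $\#K_2(\OO)$, and Theorem~\ref{T:lower} follows.

\end{document}
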